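\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\title{A short proof of small gaps between Goldbach primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akeno proved that, for almost all even $N$, two elements of $\PP\cap(N-\PP)$ lie within $0.765\ldots$ times the mean spacing of this set. We give a short proof which replaces the constant by $0$, and in fact produces a bounded gap.

We apply the Maynard-Tao sieve to one summand at a time. The shifts that give primes for the first summand form the tuple for the second. The only deep input is the Bombieri-Vinogradov theorem.
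\end{abstract}

\maketitle

\section{Introduction}

Write $\PP$ for the set of primes. Bombieri and Davenport \cite{BD} found gaps in $\PP$ of about half the average size, and Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY} replaced one half by any positive constant. Bounded gaps were obtained by Zhang \cite{Zh}, and then by Maynard \cite{May} and Tao (see \cite{Pol}) with a multidimensional sieve.

The same questions can be asked about the Goldbach primes
$$ \PP(N)=\PP\cap(N-\PP). $$
For almost all even $N$, that is, for all but $o(x)$ of the even $N\le x$, their mean spacing is asymptotic to $\mathfrak{S}(N)^{-1}(\ln N)^2$, where
$$ \mathfrak{S}(N)=\prod_{p\mid N}\Bigl(1+\frac1{p-1}\Bigr)\prod_{p\nmid N}\Bigl(1-\frac1{(p-1)^2}\Bigr)\ll\ln\ln N. $$

\begin{dfn}[Akeno \cite{Ak}]
The constant $\Xi$ is the infimum of those $c\ge0$ such that, for each $\epsilon>0$, almost all even $N$ satisfy
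$$ \min_{\substack{p,p'\in\PP(N)\\ N^{1-\epsilon}<p'<p}}(p-p')\le c\,\mathfrak{S}(N)^{-1}(\ln N)^2. $$
The constant $\Xi^*$ is defined in the same way, with $c$ alone on the right.
\end{dfn}

The trivial bound $\Xi\le1$ was lowered to $5/6$ by Mikawa and Nakamura and to $0.8201\ldots$ by Tsuda; see \cite[Section 1]{Ak} for both. The main theorem of \cite{Ak} is
\begin{equation}\label{akeno}
\Xi\le\tfrac7{72}(4+\sqrt{15})=0.76542\ldots
\end{equation}
Its proof uses the Bombieri-Davenport method. It needs distribution theorems for the solutions of $n_1+n_2=N$ in primes and in integers, the correlation estimates of Goldston and Y{\i}ld{\i}r{\i}m, averages of singular series, and an upper bound sieve estimate of Tsuda. Whether $\Xi=0$, and whether $\Xi^*$ is finite, are left open there.

We prove \eqref{akeno} without any of these ingredients, in the following stronger form.

\begin{thm}\label{main}
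For each $m\ge2$ there is a number $H_m$ with the following property. For any $A>0$ and all but $O(x(\ln x)^{-A})$ even $N\le x$, some interval of length $H_m$ contains $m$ elements of $\PP(N)$, all larger than $N/4$. In particular, $\Xi^*$ is finite and
$$ \Xi=0. $$
\end{thm}

The second theorem of \cite{Ak} concerns the set $\PP_H(N)$ of primes $p\le N$ for which $N-p$ is within $H$ of a prime. It is the next statement with $H=56250000$, and it follows from the same argument.

\begin{thm}\label{second}
Let $H=10^6$ and $A>0$. For all but $O(x(\ln x)^{-A})$ even $N\le x$, there are $p,p'\in\PP_H(N)$ with $N/4<p'<p\le p'+H$.
\end{thm}

For Theorem \ref{main} we quote only the Bombieri-Vinogradov theorem and elementary textbook estimates; the sieve is developed from scratch. The value $10^6$ also uses one numerical inequality from \cite{May}. Our value of $H_2$ is enormous, and we do not try to reduce it.

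\subsection{Remark on the method}

We look for $n$ such that $n+h$ and $N-n-h$ are both prime for $m$ shifts $h$. Choose $k$ so that the Maynard-Tao sieve finds $m$ primes among $k$ shifts. Then choose $\cH$ so large that the sieve finds $k$ primes among the numbers $N-n-h$, $h\in\cH$. These primes single out a set $\cK\subseteq\cH$ of $k$ shifts, and we sieve again, now on the numbers $n+h$ with $h\in\cK$.

We know little about the integers selected by the first sieve, and we need to know little. The second sieve is close in Fourier transform to a non-negative function that does not depend on $\cK$. For almost all $N$, Parseval's identity allows us to replace it by that function. The limitation found in \cite[Section 5]{Ak} concerns a single divisor sum weight in both summands, so it does not apply here.

Replacing a sieve by its non-negative pre-sieve, one summand at a time, is the method of Grimmelt and Ter\"av\"ainen \cite[Section 2.1]{GT}, which builds on \cite{Gr}. Matom\"aki and Shao \cite{MS} had earlier combined the Maynard-Tao sieve with transference in the ternary Goldbach problem, and Akeno suggests in \cite{Ak} that such methods could give a result like Theorem \ref{second}. In those works the condition imposed on each summand is fixed in advance. What we add is to let the outcome of the first sieve determine the second.

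\subsection{Organization}

Section \ref{LV} contains the Fourier argument and Section \ref{ML} constructs the sieve. In Section \ref{MT} we combine them in one proposition and deduce both theorems.

\subsection{Notation}

Throughout, $X$ is large and
$$ L=\ln 4X,\qquad w=\exp(L^{1/4}),\qquad z=\exp(L^{1/2}),\qquad W=\prod_{p\le w}p. $$
By Mertens' theorem, $\delta:=\varphi(W)/W\asymp L^{-1/4}$.
\begin{itemize}
\item The symbols $\mu,\varphi,\tau,\Lambda$ have their usual meanings, $\Lambda'(n)=\1_{\PP}(n)\ln n$, $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from $\alpha$ to $\mathbb{Z}$.
\item Shifts $h$ and finite sets of shifts $\cH,\cK$ are fixed. Implied constants may depend on fixed data, but never on $X$ or $N$.
\item We write $a\lesssim b$ for $a\ll bL^{O(1)}$, where the exponent does not depend on the parameters $A$ and $B$. A quantity is \emph{negligible} if it is $O_A(XL^{-A})$ for every $A$.
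\item $\cI$ is an arbitrary subinterval of $(X,3X]$, and estimates are uniform in $\cI$.
\item If $F$ has period $M$, then $\E F$ is its mean over all $n\bmod M$, and $\E_hF$ is its mean over those $n\bmod M$ with $(n+h,M)=1$. Neither depends on the choice of $M$. Under either mean, functions with coprime periods are independent.
\end{itemize}

\section{Level of distribution}\label{LV}

\begin{dfn}
A function $F:\mathbb{Z}\to\mathbb{R}$ has \emph{level} $D$ if $F=\sum_{d\le D}F_d$, where $F_d$ has period $d$ and
$$ \sum_{c\bmod d}|F_d(c)|\le(\tau(d)L)^{O(1)}. $$
For a family of functions, the exponent is required to be uniform.
\end{dfn}

Translations and reflections preserve the level. A product of functions of levels $D$ and $D'$ has level $DD'$. Indeed, two classes modulo $d$ and $d'$ meet in at most one class modulo $[d,d']$, and at most $\tau(s)^2$ pairs have $[d,d']=s$.

\begin{thm}\label{transfer}
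Let $g$ be a sum of boundedly many functions of the form $F(n)$ or $\Lambda'(n+h)F(n)$, with $F$ of level $X^{1/5}$. Suppose that
\begin{equation}\label{progressions}
\sum_{\substack{n\in\cI\\ n\equiv c\bmod q}}g(n)\quad\text{is negligible, uniformly for $q\le w$ and all $c$.}
\end{equation}
Let $f$ be any finitely supported function with $\sum_t|f(t)|^2\lesssim X$, and let $A>0$. Then all but $O(XL^{-A})$ integers $N$ satisfy
$$ \Bigl|\sum_{X<n\le2X}f(N-n)g(n)\Bigr|\le XL^{-A}. $$
\end{thm}

\subsection{Preliminaries}

The Bombieri-Vinogradov theorem \cite[Chapter 28]{Dav} says that, for fixed $\varepsilon>0$ and $C\ge0$, the sum
$$ \sum_{d\le X^{1/2-\varepsilon}}\tau(d)^C\max_{c}\max_{y\le4X}\Bigl|\sum_{\substack{n\le y\\ n\equiv c\bmod d}}\Lambda'(n)-\1_{(c,d)=1}\frac{y}{\varphi(d)}\Bigr| $$
is negligible. (As usual, the factor $\tau(d)^C$ is inserted by the Cauchy-Schwarz inequality and the trivial bound $O(XL/d)$ for the maximum.)

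\begin{lem}\label{means}
Fix $\varepsilon>0$. If $F$ has level $X^{1-\varepsilon}$, then $\E|F|\lesssim1$, and
$$ \sum_{n\in\cI}F(n)-|\cI|\,\E F $$
is negligible. If $F$ has level $X^{1/2-\varepsilon}$, then so is
$$ \sum_{n\in\cI}\Lambda'(n+h)F(n)-|\cI|\,\E_hF. $$
\end{lem}

\begin{proof}
Split each $F_d$ into classes modulo $d$. A class has density $1/d$ and has $|\cI|/d+O(1)$ elements in $\cI$. Since $\sum_{d\le X}\tau(d)^C/d\lesssim1$, the first two assertions follow. For the last, apply the Bombieri-Vinogradov theorem to these classes.
\end{proof}

Stronger forms of the next lemma are known; see Balog and Perelli \cite{BP}. Any positive exponent of level would serve our purpose, so the textbook argument is enough.

\begin{lem}[Minor arc estimate]\label{minor}
Let $P=L^B$ with $B>0$ fixed. Suppose that $|\alpha-a/q|\le q^{-2}$, where $(a,q)=1$ and $P<q\le X/P$. If $F$ has level $X^{1/5}$, then
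$$ \Bigl|\sum_{X<n\le2X}F(n)e(n\alpha)\Bigr|+\Bigl|\sum_{X<n\le2X}\Lambda'(n+h)F(n)e(n\alpha)\Bigr|\lesssim XP^{-1/4}. $$
\end{lem}

\begin{proof}
Suppose that $VD\ll X^{9/10}$. For each $v\le V$, let $F^{(v)}$ have level $D$, and let $u$ run over any interval of length $O(X/v)$. Summing a geometric series in each class modulo $d$ and putting $s=vd$, we get
\begin{equation}\label{typeI}
\sum_{v\le V}\Bigl|\sum_uF^{(v)}(u)e(uv\alpha)\Bigr|
\lesssim\sum_{s\le VD}\tau(s)^{O(1)}\min\Bigl(\frac Xs,\frac1{\|s\alpha\|}\Bigr)\lesssim XP^{-1/2}.
\end{equation}
The last step uses the Cauchy-Schwarz inequality and the bound \cite[Chapter 25]{Dav}
$$ \sum_{s\le y}\min\Bigl(\frac Xs,\frac1{\|s\alpha\|}\Bigr)\ll\Bigl(\frac Xq+y+q\Bigr)\ln 2qy. $$
The case $V=1$ deals with the first sum of the lemma.

After a translation, the second sum is a sum of $\Lambda'(n)F(n)e(n\alpha)$ over $(X+h,2X+h]$. Primes in this range are coprime to every $d\le X^{1/5}$, so we may redefine $F_d(c)$ to be $0$ when $(c,d)>1$. Then $u\mapsto F(uv)$ has level $X^{1/5}$ uniformly in $v$, because $F_d(uv)$ vanishes unless $v$ is invertible modulo $d$. Since $F\lesssim X^{1/5}$, replacing $\Lambda'$ by $\Lambda$ now costs $\lesssim X^{7/10}$.

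Insert Vaughan's identity \cite[Chapter 24]{Dav} with $U=X^{1/10}$:
$$ \Lambda=\Lambda_{\le U}+\mu_{\le U}*\ln-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1). $$
Here $*$ is Dirichlet convolution and the subscripts restrict the support. The first term vanishes in our range. The next two are covered by \eqref{typeI} with $V=U^2$, once the logarithm is removed by partial summation. The last term splits dyadically into $O(L)$ sums
$$ T=\sum_{u\asymp X/V}\ \sum_{\substack{V<v\le2V\\ X<uv-h\le2X}}b_ub'_vF(uv)e(uv\alpha),\qquad b_u,b'_v\ll L, $$
where we name the variables so that $X^{1/10}\ll V\ll X^{1/2}$. By the Cauchy-Schwarz inequality,
$$ |T|^2\lesssim\frac XV\sum_{V<v'\le v\le2V}\Bigl|\sum_uF(uv)F(uv')e(u(v-v')\alpha)\Bigr|. $$
Each inner sum is over an interval of length $O(X/V)$, and $u\mapsto F(uv)F(uv')$ has level $X^{2/5}$. Fix $v'$. The term $v=v'$ is trivially $\lesssim X/V$. The other terms total $\lesssim XP^{-1/2}$, by \eqref{typeI} with $v-v'$ in place of $v$. Hence $|T|^2\lesssim X^2/V+X^2P^{-1/2}\ll X^2P^{-1/2}$.
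\end{proof}

\subsection{Proof of Theorem \ref{transfer}}

Put $\hat g(\alpha)=\sum_{X<n\le2X}g(n)e(n\alpha)$ and $P=L^B$. By Dirichlet's theorem, each $\alpha$ satisfies $|\alpha-a/q|\le P/(qX)$ for some reduced fraction with $q\le X/P$. If $q>P$, then $\hat g(\alpha)\lesssim XP^{-1/4}$ by Lemma \ref{minor}. If $q\le P$, split the sum into classes modulo $q$ and apply partial summation to \eqref{progressions}. This loses a factor $O(P^2)$, so $\hat g(\alpha)$ is negligible.

As $B$ is arbitrary, $\sup_\alpha|\hat g(\alpha)|$ is negligible. Parseval's identity now gives
$$ \sum_N\Bigl|\sum_{X<n\le2X}f(N-n)g(n)\Bigr|^2\le\sup_\alpha|\hat g(\alpha)|^2\sum_t|f(t)|^2\ll X^3L^{-3A}, $$
and the theorem follows. \qed

\section{Main Lemmas}\label{ML}

Let $\Phi:[0,1]^k\to\mathbb{R}$ be Riemann integrable and supported on $t_1+\dots+t_k\le1$. Following Maynard \cite{May}, put
$$ I(\Phi)=\int\Phi^2\,dt_1\cdots dt_k,\qquad J_j(\Phi)=\int\Bigl(\int\Phi\,dt_j\Bigr)^2\prod_{i\ne j}dt_i, $$
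and let $M_k$ be the supremum of $\sum_jJ_j(\Phi)/I(\Phi)$ over all such $\Phi$ with $I(\Phi)>0$. A crude version of his product construction gives what we need.

\begin{lem}\label{Mk}
The numbers $M_k$ are unbounded.
\end{lem}

\begin{proof}
For small $a>0$, let $\psi(t)=t^{-1}\1_{a\le t\le1/2}$, and put
$$ \gamma=\int\psi^2,\qquad \ell=\int\psi=\int t\psi(t)^2\,dt=\ln\frac1{2a},\qquad k=\Bigl\lceil\frac{\gamma}{4\ell}\Bigr\rceil. $$
Take $\Phi=\psi(t_1)\cdots\psi(t_k)\1_{t_1+\dots+t_k\le1}$, so that $I(\Phi)\le\gamma^k$. When $\sum_{i\ne j}t_i\le1/2$, the cutoff does not affect the integral over $t_j$. Therefore
$$ J_j(\Phi)\ge\ell^2\int\Bigl(1-2\sum_{i\ne j}t_i\Bigr)\prod_{i\ne j}\psi(t_i)^2\,dt_i
=\ell^2\gamma^{k-1}\Bigl(1-\frac{2(k-1)\ell}{\gamma}\Bigr)\ge\frac{\ell^2\gamma^{k-1}}2. $$
Thus $M_k\ge k\ell^2/(2\gamma)\ge\ell/8$, which tends to infinity as $a\to0$.
\end{proof}

\subsection{Sieving by the large primes}

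Fix $\theta\in(0,1/4)$, a function $\Phi$ as above, and distinct shifts $h_1,\dots,h_k$. Let $R=X^\theta$ and $\sigma=\delta\ln R\asymp L^{3/4}$. Let $\cQ$ be the set of squarefree $q\le R$ coprime to $W$, and for $q\in\cQ$ put
$$ \xi_q(n)=\prod_{p\mid q}\Bigl(\frac1p-\1_{p\mid n}\Bigr)=\frac1q\sum_{d\mid(q,n)}\mu(d)d. $$
Up to normalization this is a Ramanujan sum. The use of such sums in the Maynard-Tao weight is proposed in a remark in \cite[Section 5]{Ak}. We set
$$ Y(n)=\sum_{\bq\in\cQ^k}y_{\bq}\prod_{i=1}^k\xi_{q_i}(n+h_i),\qquad y_{\bq}=\Phi\Bigl(\frac{\ln q_1}{\ln R},\dots,\frac{\ln q_k}{\ln R}\Bigr). $$

\begin{lem}\label{Y}
The function $Y$ has level $R$ and a period coprime to $W$. Moreover,
$$ \E Y^2=(I(\Phi)+o(1))\sigma^k,\qquad \E_{h_j}Y^2=(J_j(\Phi)+o(1))\sigma^{k+1}. $$
\end{lem}

\begin{proof}
A period is $\prod_{w<p\le R}p$. Expanding each $\xi_{q_i}$ expresses $Y$ as a combination of the functions $\prod_i\1_{d_i\mid n+h_i}$ with $d_1\cdots d_k\le R$, with coefficients $O(L^k)$. Each of these is supported on at most one class modulo $d=[d_1,\dots,d_k]$, and each $d$ arises at most $\tau(d)^k$ times. So $Y$ has level $R$.

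For $p>w$, the events $p\mid n+h_i$ are disjoint, and each has probability $1/p$. Hence, for $\mathcal{A},\mathcal{B}\subseteq\{1,\dots,k\}$,
\begin{equation}\label{local}
\E\prod_{i\in\mathcal{A}}\xi_p(n+h_i)\prod_{i\in\mathcal{B}}\xi_p(n+h_i)=\1_{\mathcal{A}=\mathcal{B}}\,p^{-|\mathcal{A}|}+O(p^{-2}).
\end{equation}
This is immediate if $|\mathcal{A}\cup\mathcal{B}|\le1$. Otherwise the product is $O(1/p)$ on each of the events and $O(p^{-2})$ off them, so its mean is $O(p^{-2})$.

Expand $\E Y^2$ as a sum over pairs $\bq,\br$. For each pair, multiply \eqref{local} over $w<p\le R$, with $\mathcal{A}=\{i:p\mid q_i\}$ and $\mathcal{B}=\{i:p\mid r_i\}$. The product of the main terms is $\1_{\bq=\br}/(q_1\cdots q_k)$. These sets determine the pair, so the remaining terms, summed in absolute value over all pairs, come to at most
$$ \prod_{w<p\le R}\Bigl(\Bigl(1+\frac1p\Bigr)^k+O(p^{-2})\Bigr)-\prod_{w<p\le R}\Bigl(1+\frac1p\Bigr)^k\lesssim\frac1w. $$
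Under $\E_{h_j}$, the factor $\xi_{q_j}(n+h_j)$ equals $1/q_j$. The other $k-1$ events have probability $1/(p-1)$, which leaves \eqref{local} valid for their indices. The same computation then applies, with the coefficients $\sum_{q_j}y_{\bq}/q_j\ll L$. We obtain
\begin{equation}\label{diag}
\E Y^2=\sum_{\bq}\frac{y_{\bq}^2}{q_1\cdots q_k}+o(1),\qquad
\E_{h_j}Y^2=\sum_{(q_i)_{i\ne j}}\frac1{\prod_{i\ne j}q_i}\Bigl(\sum_{q_j}\frac{y_{\bq}}{q_j}\Bigr)^2+o(1).
\end{equation}

These are Riemann sums. Indeed, for $0\le t\le1$, M\"obius inversion gives
$$ \sum_{\substack{q\le R^t\\(q,W)=1}}\frac1q=\sum_{d\mid W}\frac{\mu(d)}d\bigl(t\ln R+O(\ln2d)\bigr)=t\sigma+O((\ln w)^2)=(t+o(1))\sigma, $$
and the $q$ that are not squarefree contribute $O(L/w)$. So the measure with mass $1/(\sigma q)$ at $\ln q/\ln R$, for each $q\in\cQ$, tends weakly to Lebesgue measure on $[0,1]$. Its powers tend to Lebesgue measure on $[0,1]^k$ and $[0,1]^{k+1}$. As $\Phi$ is Riemann integrable, the lemma follows from \eqref{diag}.
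\end{proof}

\subsection{A non-negative model}

The primes up to $w$ are handled by a pre-sieve. For a finite set $\cH$, put
$$ \Delta(n)=\gcd\Bigl(W,\prod_{h\in\cH}(n+h)\Bigr),\qquad \beta_{\cH}(n)=\Bigl(\sum_{\substack{d\mid\Delta(n)\\ d\le z}}\mu(d)\Bigr)^2. $$
This function is non-negative, equals $1$ when $\Delta(n)=1$, and vanishes when $1<\Delta(n)\le z$. It has period $W$. It has level $z^2=X^{o(1)}$, since $d\mid\Delta(n)$ holds on at most $\tau(d)^{|\cH|}$ classes modulo $d$.

\begin{lem}[Main lemma]\label{mainlem}
Let $\cK\subseteq\cH$ have $k$ elements. Let $m\ge1$ and $\theta\in(0,1/4)$ satisfy $\theta M_k>m-1$. There is a function $\nu\ge0$ of level $X^{2\theta}z^2$ such that
$$ S(n)=\nu(n)\Bigl(\sum_{h\in\cK}\Lambda'(n+h)-(m-1)L\Bigr) $$
has the following property. The sum
$$ \sum_{n\in\cI}G(n)\bigl(S(n)-\beta_{\cH}(n)\bigr) $$
is negligible, uniformly for $G$ of level $z^2$ with a period dividing a power of $W$.
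\end{lem}

Observe that if $X<n\le3X$ and $S(n)>0$, then $n+h$ is prime for at least $m$ elements $h$ of $\cK$.

\begin{proof}
Write $\beta=\beta_{\cH}$. Choose $\Phi$ with $\theta\sum_jJ_j(\Phi)>(m-1)I(\Phi)$, and form $Y$ with the shifts in $\cK$. By Lemma \ref{Y},
\begin{align*}
\kappa&:=\delta^{-1}\sum_{h\in\cK}\E_hY^2-(m-1)L\,\E Y^2\\
&\phantom{:}=\sigma^kL\Bigl(\theta\sum_jJ_j(\Phi)-(m-1)I(\Phi)+o(1)\Bigr)\ge1.
\end{align*}
Take $\nu=\beta Y^2/\kappa$. Then $G\nu$ has level $X^{2\theta}z^4$, and $G\beta$ and $Y^2$ have coprime periods. By Lemma \ref{means}, the sum $\sum_{n\in\cI}G(n)S(n)$ differs negligibly from
\begin{equation}\label{GS}
\frac{|\cI|}{\kappa}\Bigl(\sum_{h\in\cK}\E_h(G\beta)\,\E_hY^2-(m-1)L\,\E(G\beta)\,\E Y^2\Bigr).
\end{equation}

It remains to compare $\E_h(G\beta)$ with $\E(G\beta)$. Rankin's trick gives
$$ \E\1_{\Delta>z}\le\E\bigl((\Delta/z)^{1/\ln w}\bigr)\le\frac1w\prod_{p\le w}\Bigl(1+\frac{3|\cH|}p\Bigr)\lesssim\frac1w. $$
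If $h\in\cH$ and $(n+h,W)>1$, then $\beta(n)=0$ unless $\Delta(n)>z$. Since $\E(G^2\beta^2)\lesssim1$, the Cauchy-Schwarz inequality yields
$$ |\E(G\beta)-\delta\,\E_h(G\beta)|=|\E(G\beta\1_{(n+h,W)>1})|\le\E(|G|\beta\1_{\Delta>z})\lesssim w^{-1/2}. $$
By the definition of $\kappa$, the quantity \eqref{GS} therefore differs negligibly from $|\cI|\,\E(G\beta)$. So does $\sum_{n\in\cI}G(n)\beta(n)$, by Lemma \ref{means}.
\end{proof}

\section{The Maynard-Tao method, applied twice}\label{MT}

\begin{dfn}[Akeno \cite{Ak}]
A finite set $\cH$ is \emph{Goldbach-admissible} if, for each even $N$ and each prime $p$, some integer $n$ satisfies $p\nmid\prod_{h\in\cH}(n+h)(N-n-h)$.
\end{dfn}

The condition holds automatically for $p>2|\cH|$.

\begin{prop}\label{twice}
Let $\cH$ be a Goldbach-admissible set of $K$ integers, and let $m,k$ be positive integers with
$$ M_k>11(m-1),\qquad M_K>4(k-1). $$
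Let $A>0$. For all but $O(x(\ln x)^{-A})$ even $N\le x$, there are an integer $n\in(N/4,2N/3)$ and a $k$-element set $\cK\subseteq\cH$ such that $N-n-h$ is prime for every $h\in\cK$, and $n+h$ is prime for at least $m$ elements $h\in\cK$.
\end{prop}

\begin{proof}
We may assume that $A>K$. It is enough to treat $N\in(3X,4X]$ with $O(XL^{-A})$ exceptions, and then to let $X$ run through a geometric progression. Below, $n$ runs over $(X,2X]$, so that $N/4<n<2N/3$ and $X<N-n<3X$.

\emph{The first sieve.} Apply Lemma \ref{mainlem} with $-\cH$ as both sets, with $k$ in place of $m$, and with $\theta$ close enough to $1/4$ that $\theta M_K>k-1$. Let $\nu$ and $S$ be the resulting functions. Taking $G(t)=\beta_{\cH}(N-t)$ and then using Lemma \ref{means}, we get
$$ \sum_nS(N-n)\beta_{\cH}(n)=X\,\E\bigl(\beta_{-\cH}(N-n)\beta_{\cH}(n)\bigr)+O(XL^{-A}). $$
The mean on the right is at least the density of those $n$ for which the product $\prod_{h\in\cH}(n+h)(N-n-h)$ is coprime to $W$. By admissibility, this density is at least
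$$ \prod_{p\le2K}\frac1p\prod_{2K<p\le w}\Bigl(1-\frac{2K}p\Bigr)\gg L^{-K/2}. $$
Hence every even $N\in(3X,4X]$ satisfies
\begin{equation}\label{first}
\sum_nS(N-n)\beta_{\cH}(n)\ge XL^{-K}.
\end{equation}

For each $t\in(X,3X]$ with $S(t)>0$, choose a $k$-element set $\cK(t)\subseteq\cH$ such that $t-h$ is prime for all $h\in\cK(t)$. Put $f_{\cK}(t)=S(t)$ if $t$ is such an integer and $\cK(t)=\cK$, and put $f_{\cK}(t)=0$ otherwise. These functions are non-negative and independent of $N$, and $\sum_{\cK}f_{\cK}\ge S$ on $(X,3X]$. Since $\nu^2$ has level $X^{4\theta}z^4$, Lemma \ref{means} gives $\sum_tf_{\cK}(t)^2\lesssim X$.

\emph{The second sieve.} For each $k$-element set $\cK\subseteq\cH$, apply Lemma \ref{mainlem} to $\cK$, $\cH$ and $m$, with $\theta=1/11$. Call the result $S_{\cK}$. Taking for $G$ the indicator of a class modulo $q\le w$, we see that $g=S_{\cK}-\beta_{\cH}$ satisfies \eqref{progressions}. As $X^{2/11}z^2\le X^{1/5}$, Theorem \ref{transfer} applies to this $g$ and $f=f_{\cK}$. There are boundedly many sets $\cK$. So, for all but $O(XL^{-A})$ even $N\in(3X,4X]$,
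\begin{align*}
\sum_{\cK}\sum_nf_{\cK}(N-n)S_{\cK}(n)
&=\sum_n\Bigl(\sum_{\cK}f_{\cK}(N-n)\Bigr)\beta_{\cH}(n)+O(XL^{-A})\\
&\ge\sum_nS(N-n)\beta_{\cH}(n)+O(XL^{-A})>0,
\end{align*}
by \eqref{first} and because $\beta_{\cH}\ge0$. Some $\cK$ and $n$ therefore have $f_{\cK}(N-n)>0$ and $S_{\cK}(n)>0$. The first inequality makes $N-n-h$ prime for every $h\in\cK$, and the second makes $n+h$ prime for at least $m$ of these $h$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{Mk}, choose $k$ with $M_k>11(m-1)$, and then $K$ with $M_K>4(k-1)$. Let
$$ \cH=\{j\,(2K)!:1\le j\le K\}. $$
For $p\le2K$, Goldbach-admissibility asks only for some $n\not\equiv0,N\pmod p$, and one exists because $N$ is even. Proposition \ref{twice} now provides $m$ numbers $n+h\in\PP(N)$, all larger than $N/4$, in an interval of length $H_m=K\,(2K)!$.

With $m=2$ this gives $\Xi^*\le H_2$. It also gives $\Xi=0$, and hence \eqref{akeno}, because $\mathfrak{S}(N)^{-1}(\ln N)^2\to\infty$. \qed

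\subsection{Proof of Theorem \ref{second}}

Maynard \cite[Proposition 4.3]{May} proved that $M_{105}>4$. So Proposition \ref{twice} applies with $m=1$, $k=2$ and $K=105$. We use Akeno's construction of admissible sets from squares of primes \cite[Section 5]{Ak}. There are $122$ primes between $210$ and $1000$; let $\cH$ consist of the squares of $105$ of them. All its elements are odd, and modulo an odd prime $p\le210$ they occupy at most $(p-1)/2$ classes. Thus $\cH$ is Goldbach-admissible.

Outside the exceptional set, we obtain $n<2N/3$ and distinct $h,h'\in\cH$ such that $n+h$, $N-n-h$ and $N-n-h'$ are all prime. Since $|h-h'|<10^6=H$, the last two lie in $\PP_H(N)$ and differ by less than $H$. Both exceed $N/4$ once $N$ is large. \qed

\end{document}
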